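\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{col}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\twoone}{II$_1$ }

\begin{document}

\title{Winding numbers and the rank of reduced free group $C^\ast$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Combining Fell's absorption principle with a winding number, we show that $C^\ast_r(\F_n)$ determines $n$ for $1 \leq n \leq \infty$. This gives an elementary and self-contained proof of the non-isomorphism theorem of Pimsner and Voiculescu, and simplifies the recent proof of Gao and Kunnawalkam Elayavalli.
\end{abstract}
\maketitle

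\section{Introduction}

Free groups of different ranks have non-isomorphic reduced $C^\ast$-algebras. Pimsner and Voiculescu \cite{PV82} established this in 1982 by computing $K_1$, and further computations of the K-groups were given by Cuntz \cite{Cu83} and Lance \cite{La83}. In 2026, Gao and Kunnawalkam Elayavalli \cite{GKE26} found a proof that computes no K-groups. Using free independence and uniqueness of the trace, they show that the space of embeddings of $C^\ast_r(\F_n)$ into a suitable nonseparable \twoone factor $N$ is weakly homotopy equivalent to $U(N)^n$. They then apply the computation of $\pi_1(U(N))$ by Araki, Smith and Smith \cite{ASS71}, and finish with a continuity argument to tell $\mathbb{R}^n$ from $\mathbb{R}^m$. The proof in this note needs none of these ingredients. Its only inputs are functional calculus and Fell's absorption principle, whose short proof is included.

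Our approach is to count dimensions. An invertible element of $C^\ast_r(\F_m)$ has a \emph{degree} in $\C^m$, which lists its winding numbers under the rotations of the $m$ generators. The degrees of these generators are linearly independent. On the other hand, for any unital $\ast$-homomorphism $\phi: C^\ast_r(\F_n) \to C^\ast_r(\F_m)$ and any invertible $w$, the degree of $\phi(w)$ lies in the span of $n$ fixed vectors. To see this, we tensor with the regular representation of $\F_n$. The degree does not change, because the regular representation can be joined to the trivial one inside $L(\F_n)$. After tensoring, all cross terms in the formula for the degree vanish, and the claim can be read off.

We remark that the tools are not new. The degree is a standard invariant, going back to Pusz and Woronowicz \cite{PW78} and Connes \cite{Co81}; see also \cite{HS84, Ex87}. It is a pairing with $K_1$ in disguise, although we neither use nor compute any K-group. Deforming the generators by means of logarithms in a \twoone factor, and detecting the rank with a trace, are ideas taken from \cite{GKE26}. The first step in the proof of Theorem \ref{thm: formula} is a tensor product analogue of \cite[Lemma 2.4]{GKE26}. Combining Fell absorption with a homotopy of representations is the mechanism behind Cuntz's K-amenability \cite{Cu83}, and tensoring with the regular representation in a \twoone factor also underlies the localisation at the unit element of Antonini, Azzali and Skandalis \cite{AAS}. Our contribution is to use these tools to prove the degree formula of Theorem \ref{thm: formula} directly.

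\section{Proof of main result}

Fix $1 \leq n, m \leq \infty$. Let $g_1, g_2, \ldots$ be the free generators of $\F_n$, and let $\lambda_g$, $g \in \F_n$, be the canonical unitaries of $C^\ast_r(\F_n) \subset L(\F_n)$. Let $v_1, v_2, \ldots$ be the canonical generating unitaries of $C^\ast_r(\F_m)$. Put
\begin{equation*}
    A = C^\ast_r(\F_m), \qquad M = L(\F_n), \qquad B = A \otimes M,
\end{equation*}
and identify $A$ with $A \otimes 1$. Tensor products of $C^\ast$-algebras are minimal, and all topological notions refer to the norm. The letter $\tau$ denotes the canonical traces of $A$ and $M$, as well as their product on $B$. If $m = \infty$, then $\C^m$ means the space of all complex sequences.

Let $\chi_j: \F_m \to \Z$ be the exponent sum of the $j$-th generator. Conjugation by the multiplication operators $e^{it\chi_j}$ on $\ell^2(\F_m)$ defines a one-parameter group $\alpha^j_t$ of trace-preserving automorphisms of $B$. It multiplies $v_j$ by $e^{it}$, and fixes $1 \otimes M$ and each $v_k$ with $k \neq j$.

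\begin{defn}
    An element $x \in B$ is \emph{smooth} if $t \mapsto \alpha^j_t(x)$ is continuously differentiable for every $j$. In that case we put $\partial_j x = -i\frac{d}{dt}\big|_{t = 0} \alpha^j_t(x)$.
\end{defn}

By the usual rules of calculus, the smooth elements form a $\ast$-algebra closed under taking inverses, each $\partial_j$ satisfies the Leibniz rule, and $\tau \circ \partial_j = 0$. If $a \in A$ is smooth and $y \in M$, then $a \otimes y$ is smooth and $\partial_j(a \otimes y) = \partial_j a \otimes y$. Since every $v_k$ is smooth, smooth elements are dense in both $A$ and $B$.

Moreover, smooth unitaries are dense in $U(A)$. Indeed, if $x \in A$ is smooth and close to a unitary $u$, then $x(x^\ast x)^{-1/2}$ is a unitary close to $u$. It is smooth because the binomial series for $(x^\ast x)^{-1/2}$ in $z = x^\ast x - 1$ can be differentiated term by term, as $\|z\| < 1$ and $\|\partial_j(z^p)\| \leq p\|z\|^{p - 1}\|\partial_j z\|$.

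The next two lemmas are well known.

\begin{lem}\label{lem: degree}
    There is a locally constant group homomorphism $\deg: GL(B) \to (\C^m, +)$ such that, for smooth invertible $x$,
    \begin{equation}\label{eq: degree}
        \deg x = \big(\tau(x^{-1}\partial_j x)\big)_j.
    \end{equation}
\end{lem}

\begin{proof}
    By the Leibniz rule and the trace property, \eqref{eq: degree} defines a homomorphism on the group of smooth invertible elements. It vanishes at $x = 1 - z$ whenever $z$ is smooth and $\|z\| < 1$, since
    \begin{equation*}
        \tau(x^{-1}\partial_j x) = -\sum_{p \geq 0} \tau(z^p \partial_j z) = -\sum_{p \geq 0} \frac{\tau(\partial_j(z^{p + 1}))}{p + 1} = 0.
    \end{equation*}
    Now, any $x \in GL(B)$ has an open neighborhood $V \subset GL(B)$ such that $\|1 - y^{-1}y'\| < 1$ for all $y, y' \in V$. All smooth elements of $V$ therefore have the same degree, and we define $\deg x$ to be this common value. The extension is locally constant, and it is a homomorphism because smooth elements are dense.
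\end{proof}

\begin{lem}[Fell absorption \cite{Fe62}]\label{lem: Fell}
    Let $D$ be a unital $C^\ast$-algebra and $\pi: \F_n \to U(D)$ a homomorphism. Then $\lambda_g \mapsto \pi(g) \otimes \lambda_g$ extends to a unital $\ast$-homomorphism $C^\ast_r(\F_n) \to D \otimes C^\ast_r(\F_n)$. The same holds with the tensor factors interchanged.
\end{lem}

\begin{proof}
    Represent $D$ faithfully and unitally on $\mathcal{H}$. The unitary $W$ on $\mathcal{H} \otimes \ell^2(\F_n)$ given by $W(\xi \otimes \delta_h) = \pi(h)\xi \otimes \delta_h$ satisfies $W(1 \otimes \lambda_g)W^\ast = \pi(g) \otimes \lambda_g$. So $y \mapsto W(1 \otimes y)W^\ast$ is the required map.
\end{proof}

We can now prove the degree formula. Note that $\phi$ is not assumed to preserve the trace.

\begin{thm}\label{thm: formula}
    Let $\phi: C^\ast_r(\F_n) \to A$ be a unital $\ast$-homomorphism, and let $w = \sum_{g \in S} c_g\lambda_g$ be invertible in $C^\ast_r(\F_n)$, where $S \subset \F_n$ is finite and $c_g \in \C$. Then
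    \begin{equation*}
        \deg \phi(w) = \sum_{g \in S} c_g\,\tau(w^{-1}\lambda_g)\deg \phi(\lambda_g).
    \end{equation*}
\end{thm}

\begin{proof}
    We first tensor with the regular representation. By Borel functional calculus, $\lambda_{g_k} = e^{iH_k}$ for some self-adjoint $H_k \in M$. For $s \in [0, 1]$, define a homomorphism $\sigma_s: \F_n \to U(M)$ by $\sigma_s(g_k) = e^{isH_k}$, and put
    \begin{equation*}
        w_s = \sum_{g \in S} c_g\,\phi(\lambda_g) \otimes \sigma_s(g) \in B.
    \end{equation*}
    This path is continuous. Each $w_s$ is invertible, being the image of $w$ under the $\ast$-homomorphism $\lambda_g \mapsto \lambda_g \otimes \sigma_s(g)$ of Lemma \ref{lem: Fell} followed by $\phi \otimes \mathrm{id}$. Hence $\deg w_0 = \deg w_1$, where $w_0 = \phi(w)$ and $w_1 = \sum_{g \in S} c_g\,\phi(\lambda_g) \otimes \lambda_g$.

    Next, we make the generators smooth. Define a homomorphism $\pi: \F_n \to U(A)$ by sending each $g_k$ to a smooth unitary close to $\phi(\lambda_{g_k})$. Then every $\pi(g)$ is smooth. Let $\rho: C^\ast_r(\F_n) \to B$ be the $\ast$-homomorphism with $\rho(\lambda_g) = \pi(g) \otimes \lambda_g$ given by Lemma \ref{lem: Fell}. Since $S$ is finite and $\deg$ is locally constant, close enough approximations give
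    \begin{equation}\label{eq: approx}
        \deg \rho(w) = \deg w_1 = \deg \phi(w), \qquad \deg \pi(g) = \deg \phi(\lambda_g) \quad \text{for } g \in S.
    \end{equation}

    Finally, we compute the degree of the smooth element $\rho(w)$. For all $y \in C^\ast_r(\F_n)$, all $g \in \F_n$ and all $j$, we have
    \begin{equation*}
        \tau\big(\rho(y)\,(\partial_j\pi(g) \otimes \lambda_g)\big) = \tau(y\lambda_g)\,\tau\big(\pi(g)^{-1}\partial_j\pi(g)\big).
    \end{equation*}
    Indeed, both sides are bounded and linear in $y$, so it suffices to check $y = \lambda_h$. Then both sides vanish unless $h = g^{-1}$, in which case they agree. Taking $y = w^{-1}$, multiplying by $c_g$ and summing over $g \in S$, we get
    \begin{equation*}
        \tau\big(\rho(w)^{-1}\partial_j\rho(w)\big) = \sum_{g \in S} c_g\,\tau(w^{-1}\lambda_g)\,\tau\big(\pi(g)^{-1}\partial_j\pi(g)\big).
    \end{equation*}
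    By \eqref{eq: degree} and \eqref{eq: approx}, this is the $j$-th coordinate of the desired formula.
\end{proof}

Counting dimensions now gives the main result:

\begin{col}
    Let $1 \leq n, m \leq \infty$. The $C^\ast$-algebras $C^\ast_r(\F_n)$ and $C^\ast_r(\F_m)$ are isomorphic only if $n = m$.
\end{col}

\begin{proof}
    Suppose that $n < m$, so that $n$ is finite, and that $\phi: C^\ast_r(\F_n) \to A$ is an isomorphism. Let $E \subset \C^m$ be the linear span of the $n$ vectors $\deg \phi(\lambda_{g_k})$. As $\deg$ is a homomorphism, $\deg \phi(\lambda_g) \in E$ for every $g \in \F_n$. Given $j$, choose a finite sum $w = \sum c_g\lambda_g$ so close to $\phi^{-1}(v_j)$ that $w$ is invertible and $\deg \phi(w) = \deg v_j$. Theorem \ref{thm: formula} shows that $\deg v_j \in E$. But by \eqref{eq: degree}, $\deg v_j$ is the $j$-th standard unit vector. Thus $m \leq \dim E \leq n$, a contradiction. The case $m < n$ is symmetric.
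\end{proof}

\end{document}
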